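\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheoremstyle{maintheorem}{}{}{\itshape}{}{\bfseries}{}{.5em}{#1 \thmnote{#3}.}
\theoremstyle{maintheorem}
\newtheorem*{mainthm}{Theorem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SOut}{SOut}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\LL}{L}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
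\newcommand{\E}{\mathbf E}

\title{On the smallest quotient of $\Aut(F_n)$ with non-nilpotent Torelli image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baumeister, Kielak and Pierro proved that the smallest non-trivial quotient of $\SAut(F_n)$ is $\LL_n(2)$, whose order is about $2^{n^2}$. For large $n$ we describe the finite quotients up to a sharp, doubly exponential, bound. Let $P_n$ be the permutation group induced by $\SAut(F_n)$ on the kernels of the epimorphisms $F_n\to S_3$; its order is $3^{(1+o(1))n^22^n}$. We show that every smaller quotient is an extension of a congruence quotient of $\SL_n(\Z)$ with nilpotent kernel, and that $P_n$ is the only quotient of its order not of this form. We also show that the simple quotients of order at most $2^{2.07^n}$ are all of the form $\LL_n(p)$.
\end{abstract}

\maketitle

\section{Introduction}

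One of the problems on Lyndon's list \cite{Lyn} asks for the structure of the quotients of $\Aut(F_n)$, the automorphism group of the free group of rank $n$. For finite quotients there are two basic sources of examples. The first is the action on the abelianisation of $F_n$, which gives an epimorphism
\[
\SAut(F_n)\to\SL_n(\Z)
\]
defined on the subgroup $\SAut(F_n)$ of index $2$. Its kernel is the \emph{Torelli subgroup} $\IA_n$. Reduction modulo a prime gives the \emph{natural maps} onto the simple groups $\LL_n(p)=\PSL_n(\Z/p\Z)$. More generally, one can act on a finite nilpotent characteristic quotient of $F_n$, and then the image of $\IA_n$ is nilpotent.

The second source is the action on the set of normal subgroups of $F_n$ with a given non-nilpotent finite quotient. Gilman \cite{Gil} obtained alternating quotients in this way, and the representations of Grunewald--Lubotzky \cite{GL} have a similar origin. The finite groups which appear here are very large. In this article we determine the exact order at which the image of $\IA_n$ can first fail to be nilpotent.

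\smallskip
Mecchia--Zimmermann \cite{MZ} conjectured that $\LL_n(2)$ is the smallest non-abelian quotient of $\Out(F_n)$, and proved this for $n\in\{3,4\}$. Baumeister--Kielak--Pierro \cite{BKP} settled the conjecture by showing that for all $n\geqslant3$ the natural map onto $\LL_n(2)$ is the unique smallest non-trivial quotient of $\SAut(F_n)$. Kolay \cite{Kol} later found an elementary proof. The paper \cite{BKP} also gives an exponential lower bound for the degree of an alternating quotient (see Spector \cite{Spe} for small $n$). However, it controls projective representations only in dimensions linear in $n$, and hence classical quotients only up to order $2^{O(n^2)}$. In a different direction, Hanany \cite{Han} has recently shown that inner automorphisms are virtually unipotent in all complex representations of $\Aut(F_n)$, $n\geqslant 3$, with consequences for simple characteristic quotients of $F_n$.

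Let $\Omega_n$ be the set of normal subgroups $N$ of $F_n$ with $F_n/N\cong S_3$, and let $P_n\leqslant\Sym(\Omega_n)$ be the group induced by $\SAut(F_n)$. We will see that, for large $n$, the image of $\IA_n$ in $P_n$ contains $\LL_{n-1}(3)^{2^n-1}$, and that
\begin{equation}\label{order}
|P_n|=|\LL_{n-1}(3)|^{2^n-1}\cdot|\LL_n(2)|\cdot
\begin{cases}1&\text{if $n$ is even,}\\ 2^n&\text{if $n$ is odd.}\end{cases}
\end{equation}

\begin{mainthm}[\ref{main}]
Let $n$ be sufficiently large, and let $Q$ be a finite quotient of $\SAut(F_n)$ in which the image of $\IA_n$ is not nilpotent. Then $|Q|\geqslant|P_n|$. If $|Q|\leqslant2|P_n|$, then the map $\SAut(F_n)\to P_n$ factors through $Q$. In particular, if $|Q|=|P_n|$ then the quotient map is the action on $\Omega_n$ followed by an isomorphism.
\end{mainthm}

Thus every quotient of order less than $|P_n|=3^{(1+o(1))n^22^n}$ becomes a quotient of some $\SL_n(\Z/m\Z)$ after dividing by a nilpotent normal subgroup. It follows that $P_n$ is also the unique smallest quotient having a non-abelian composition factor other than the groups $\LL_n(p)$. The corresponding statements for $\Aut(F_n)$, $\Out(F_n)$ and $\SOut(F_n)$ are in Corollary~\ref{others}.

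For simple quotients we can go beyond $|P_n|$. The following contains the theorem of Baumeister--Kielak--Pierro for large $n$.

\begin{mainthm}[\ref{simple}]
Let $n$ be sufficiently large. Every epimorphism from $\SAut(F_n)$ onto a simple group of order at most $2^{2.07^n}$ is a natural map $\SAut(F_n)\to\LL_n(p)$ followed by an isomorphism.
\end{mainthm}

Gilman's construction, applied to $A_5$, gives an alternating quotient of degree less than $60^n$. So the smallest simple quotient not coming from $\SL_n(\Z)$ has order doubly exponential in $n$. We do not identify this quotient. Nor have we computed how large $n$ has to be; unlike \cite{BKP}, we make no claim for small $n$.

\smallskip
Both proofs use the Classification of Finite Simple Groups. They are organised around the \emph{root groups}: a root group is the copy of $F_{n-1}$ which multiplies one generator, on one side, by words in the others. In Section~\ref{sec:eigen} we use a moment estimate to show that transvections have only the eigenvalues $\pm1$ in representations with finite image of dimension at most $2.2^n$. This rules out alternating groups, and controls the way in which a small quotient permutes the factors of a minimal normal subgroup. The group $P_n$ is studied in Section~\ref{sec:P}.

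In Section~\ref{sec:nilp} we prove that the image of $\IA_n$ is nilpotent as soon as the root groups have nilpotent images of class at most $n/2$. In Section~\ref{sec:lie} we verify this hypothesis for projective representations of dimension at most $1.44^n$ in every positive characteristic, which deals with the groups of Lie type. The last section treats a minimal counterexample to Theorem~\ref{main}.

Several of the tools have precedents. Counting weights of finite abelian subgroups is a method of \cite{BKP}. Commuting free subgroups of $\Aut(F_n)$ were exploited by Formanek--Procesi \cite{FP}. Section~\ref{sec:nilp} is modelled on the calculus of central symbols in Steinberg groups \cite{Mil}. The proof of Lemma~\ref{abelian} uses commuting Magnus generators in the manner of Ershov--He \cite{EH}.

\section{Preliminaries}

\subsection{Notation}
Throughout, $n$ is sufficiently large, and all implied constants are absolute. We write $\Gamma=\SAut(F_n)$, $H=\mathrm H_1(F_n;\Z)$ and $\overline H=H/2H$. Elements of $\overline H$ are \emph{vectors}, and homomorphisms $F_n\to\Z/2\Z$ are \emph{covectors}. Automorphisms are composed from right to left, $[g,h]=ghg^{-1}h^{-1}$, longer commutators are left-normed, and $\gamma_j$ denotes the lower central series.

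We fix a basis of $F_n$ and call its elements \emph{letters}. A set $T$ of letters generates $F(T)$, and $\SAut(F(T))$ is regarded as a subgroup of $\Gamma$ fixing the other letters. For a letter $x$, the subgroup generated by all the other letters is $F_x$.

A \emph{weight} of commuting operators $g_1,\dots,g_k$ is a $k$-tuple of simultaneous eigenvalues. Multiplicities are read off from a simultaneous triangular form.

\subsection{Some subgroups and elements of $\Aut(F_n)$}
For $w\in F_x$ we define automorphisms, fixing all letters but $x$, by
\[
\rho_x(w)\colon x\mapsto xw,\qquad\lambda_x(w)\colon x\mapsto w^{-1}x,\qquad
\kappa_x(w)=\rho_x(w)\lambda_x(w),\qquad\epsilon_x\colon x\mapsto x^{-1}.
\]
The maps $\rho_x,\lambda_x\colon F_x\to\Gamma$ are homomorphisms with commuting images, and these images are the \emph{root groups}. Conjugation by $\epsilon_x$ exchanges $\rho_x$ and $\lambda_x$. If $\alpha$ fixes $x$ and preserves $F_x$, then
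\begin{equation}\label{conj}
\alpha\rho_x(w)\alpha^{-1}=\rho_x(\alpha(w)),
\end{equation}
and likewise for $\lambda_x$ and $\kappa_x$. We will use this constantly. Any signed permutation of the letters lies in $\Gamma$ after possibly inverting one further letter; in particular all root groups are conjugate in $\Gamma$. The element
\[
\omega_{xy}=\lambda_x(y)^{-1}\lambda_y(x)\rho_x(y)
\]
sends $x$ to $y$ and $y$ to $x^{-1}$.

The elements $\rho_x(y)$ and $\lambda_x(y)$, with $y$ a letter, are the \emph{transvections}. For $m\geqslant3$ they generate $\SAut(F_m)$ and are conjugate in it, and $\SAut(F_m)$ is perfect (see \cite{Ger} and \cite[Section 2]{BKP}). Magnus \cite{Mag} proved that $\IA_n$ is generated by the elements $\kappa_x(y)$ and $\rho_x([y,z])$, with $x,y,z$ distinct letters. We call these the \emph{Magnus generators}.

\begin{lem}\label{kappa}
Let $Q$ be a quotient of $\Gamma$ in which the root groups have nilpotent images of class at most $c$. Let $w\in\gamma_cF(T)$, where $|T|\leqslant n-4$. Then the image of $\kappa_z(w)$ in $Q$ is independent of the letter $z\notin T$, and is central in the image of $\IA_n$.
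\end{lem}
\begin{proof}
We compute in $Q$. Let $z,z'\notin T$ be distinct. Then $\kappa_z(w)$ commutes with $\rho_z(z')$ and $\lambda_z(z')$, and it conjugates $\lambda_{z'}(z)$ to $\lambda_{z'}(w^{-1}zw)=\lambda_{z'}(z)$. So it commutes with $\omega_{zz'}$, which conjugates it to $\kappa_{z'}(w)$. Given a Magnus generator, choose $z$ not involved in it. The generator fixes $w$ modulo $\gamma_{c+1}F_z$, and therefore commutes with $\kappa_z(w)$.
\end{proof}

\begin{lem}\label{polar}
Let $1\leqslant i<m$, and let $f$ be a multi-additive map from $(\Z^m)^i$ to an abelian group, whose zero set is $\SL_m(\Z)$-invariant. If $f$ vanishes on one tuple of distinct basis vectors, then $f=0$.
\end{lem}
\begin{proof}
By invariance, $f$ vanishes on all tuples of distinct basis vectors. Consider a tuple of basis vectors in which $u$ is repeated and $b$ is absent. Replacing one occurrence of $u$ by $b+u$, or by $b$, gives two tuples in the same orbit. By induction on the number of repetitions $f$ vanishes on both, and hence on the original tuple.
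\end{proof}

\subsection{Linear and affine quotients}
By Mennicke's theorem \cite{Men}, the quotient of $\SL_n(\Z)$ by the normal closure of the $m$-th power of an elementary matrix is $\SL_n(\Z/m\Z)$. Hence the finite simple quotients of $\SL_n(\Z)$ are given by the natural maps onto the groups $\LL_n(p)$. Let $\Gamma_2$ denote the quotient of $\Gamma$ by the normal closure of the square of a transvection.

\begin{lem}\label{affine}
\begin{enumerate}
\item Let $Q$ be a quotient of $\Gamma$ in which some Magnus generator $\rho_x([y,z])$ is trivial. Then there is a $\Gamma$-equivariant epimorphism $\tau$ from $H$ onto the image of $\IA_n$ such that $\kappa_x(w)$ maps to $\tau(w)$, for all $x$ and $w\in F_x$.
\item In $\Gamma_2$ the images of the root groups are elementary abelian $2$-groups, the map $\tau$ factors through $\overline H$, and the quotient by the image of $\IA_n$ is $\LL_n(2)$.
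\end{enumerate}
\end{lem}
\begin{proof}
(1) The elements $\rho_x([y,z])$ are all conjugate, so the root groups have abelian images. By Lemma~\ref{kappa} with $c=1$, the image $\tau(y)$ of $\kappa_x(y)$ is independent of $x$, and these elements commute. They generate the image of $\IA_n$. Equivariance under a transvection follows from \eqref{conj}, with $x$ chosen not to be involved in the transvection.

(2) The elements $\rho_x(y)$, $\rho_x(z)$ and $\rho_x(y)\rho_x(z)=\rho_x(yz)$ are conjugate, so all have trivial square. Hence the first two commute. Now use (1) and Mennicke's theorem.
\end{proof}

\begin{rmk}
For $n=4$ the group $\Gamma_2$ is computed in \cite[Section 7.1]{BKP}. The lemma shows that it remains finite for large $n$, contrary to a side remark made there.
\end{rmk}

\subsection{Finite simple groups}\label{cfsg}
We use the following consequences of the classification (see \cite[Chapter 5]{KL}). If $S$ is a non-abelian finite simple group, then $\Out(S)$ is solvable of order $O(\log|S|)$, and one of the following holds:
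\begin{enumerate}
\item[(A)] $\Aut(S)$ acts faithfully on a set of size $O(\log|S|)$;
\item[(L)] $S$ embeds in $\PGL_d(\Fbar)$ for some prime $p$, with $d=O(\sqrt{\log|S|})$.
\end{enumerate}
Here (A) covers the alternating and sporadic groups, and (L) the groups of Lie type.

We also need two facts about $\LL_m(2)$ for large $m$. Every proper subgroup has index at least $2^m-1$ \cite[Table 5.2.A]{KL}, and every proper subgroup of index at most $3^m$ is reducible on $\F_2^m$ \cite{Kan}.

\section{Eigenvalues and actions on small sets}\label{sec:eigen}

In this section $T$ is a set of at most $n/4$ letters, $A=F(T)$, and $x_0,\dots,x_k$ are the remaining letters. Let $\Phi\leqslant A$ be the subgroup generated by all squares; it contains $[A,A]$.

\begin{prop}\label{eigen}
Let $V$ be a representation of $\Gamma$ with finite image over an algebraically closed field, with $\dim V\leqslant2.2^n$. Let $w\in A$, and put $g_i=\rho_{x_i}(w)$. Then all eigenvalues of $g_1$ are $\pm1$. If $g_1$ is not unipotent, then every element of $\{\pm1\}^k$ other than $(1,\dots,1)$ is a weight of $g_1,\dots,g_k$.
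\end{prop}
\begin{proof}
The eigenvalues of the elements of $\Gamma$ generate a finite cyclic group, which we identify with a group of complex roots of unity. Let $\E$ denote summation over the weights $z=(z_1,\dots,z_k)$, with multiplicities.

Every permutation of $g_1,\dots,g_k$ is induced by conjugation in $\Gamma$, since we may invert $x_0$. So the set of weights is invariant under permuting coordinates. Moreover, if $u\in\Z^k$ has $u_i=u_j$ with $i\neq j$, then the change of basis replacing $x_j$ by $x_jx_i^{-1}$ conjugates $g_1^{u_1}\cdots g_k^{u_k}$ to the same product with $u_j$ replaced by $0$. Consequently
\begin{equation}\label{moments}
\E(z_1^{u_1}\cdots z_k^{u_k})\text{ depends only on the \emph{set} of non-zero entries of }u.
\end{equation}

Suppose that some eigenvalue is not $\pm1$, so that $\delta=\E|1-z_1^2|^2>0$. Put $m_j=\frac1k\sum_iz_i^j$ for $j=1,2$. Then $\E\big(|m_j^2-m_j|^2|1-m_2|^2\big)$ is the average, over all $8$-tuples of indices, of
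\[
\E\Big((z_a^jz_b^j-z_c^j)\,\overline{(z_d^jz_e^j-z_f^j)}\,(1-z_g^2)\,\overline{(1-z_h^2)}\Big).
\]
When the indices are distinct this is zero, since by \eqref{moments} the two terms of the first bracket contribute equally. In any case its modulus is at most $4\delta$, by the Cauchy--Schwarz inequality. The proportion of tuples with a repeated index is $O(1/k)$, and so
\[
\E\Big(\big(|m_1^2-m_1|^2+|m_2^2-m_2|^2\big)|1-m_2|^2\Big)=O(\delta/k).
\]
Similarly, $\E(1-m_2)^4$ is the average of $\E\big((1-z_a^2)(1-z_b^2)(1-z_c^2)(1-z_d^2)\big)$. This has modulus at most $4\delta$, and for distinct indices it equals $\E(1-z_1^2)$, whose real part is $\delta/2$. Hence $\E|1-m_2|^4\geqslant\delta/3$. Comparing the two estimates, we find a weight with $m_2\neq1$ and
\[
|m_1^2-m_1|^2+|m_2^2-m_2|^2=O(1/k)\cdot|1-m_2|^2.
\]
For this weight $m_2=O(k^{-1/2})$. Since $1-\cos2t\leqslant4(1-\cos t)$, we have $\operatorname{Re}(1-m_1)\geqslant\frac14\operatorname{Re}(1-m_2)\geqslant\frac15$, and so $m_1=O(k^{-1/2})$ as well.

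If a number $\zeta$ occurs $k_\zeta$ times among the coordinates of this weight, then
\[
9k_\zeta\leqslant\sum_i|1+\bar\zeta z_i+\bar\zeta^2z_i^2|^2\leqslant k(3+4|m_1|+2|m_2|).
\]
So all $k_\zeta$ are bounded by an integer $K=k/3+O(\sqrt k)$. As $(j!)^{1/j}$ increases with $j$, permuting the coordinates produces
\[
\frac{k!}{\prod_\zeta k_\zeta!}\geqslant\frac{k!}{(K!)^{k/K}}=3^{k-o(k)}
\]
distinct weights. This is impossible, since $k\geqslant\frac34n-1$ and $3^{3/4}>2.2$.

Thus all weights lie in $\{\pm1\}^k$. By \eqref{moments} and orthogonality of characters, each sign vector other than $(1,\dots,1)$ has multiplicity $2^{-k}\,\E(1-z_1)$. This is positive unless $g_1$ is unipotent.
\end{proof}

\begin{cor}\label{pgroup}
Let $V$ be as in Proposition~\ref{eigen}, over $\Fbar$. Then for each letter $x\notin T$ the image of $\rho_x(\Phi)$ in $\GL(V)$ is a $p$-group.
\end{cor}
\begin{proof}
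Let $G$ be the group induced by $\rho_x(A)$ on one of its composition factors in $V$. Then $O_p(G)=1$, and all squares in $G$ are $p$-elements by Proposition~\ref{eigen}. It suffices to show that $G$ is abelian, for then the factor is a character with values $\pm1$. If $p=2$ then $G$ is trivial, so let $p$ be odd and suppose that $G$ is non-abelian.

The group $G$ is a $\{2,p\}$-group, hence solvable, and its Sylow $2$-subgroups are elementary abelian. Its Fitting subgroup $O_2(G)$ contains its own centraliser. So an element of order $p$, which must exist, acts non-trivially on $O_2(G)$, and therefore permutes the weight spaces of $O_2(G)$ non-trivially. It follows that the composition factor has dimension at least $3$, and that $[G,G]$ contains an involution.

Choose $w\in[A,A]$ mapping to this involution. By Proposition~\ref{eigen}, the weight $(-1,\dots,-1)$ occurs in some composition factor of $V$ for $\prod_{i=1}^k\rho_{x_i}(A)$. This is a tensor product of $k$ irreducible representations of $A$. In each of them $w$ is non-trivial, so each has dimension at least $3$ by the previous paragraph. But $3^k>2.2^n$.
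\end{proof}

\begin{cor}\label{sets}
Let $\Gamma$ act on a set $X$ with $|X|\leqslant2.2^n$. Then the action factors through $\Gamma_2$. If it is transitive and non-trivial, then $|X|\geqslant2^n-1$, and the $\Gamma$-set $X/\IA_n$ is a point, or the set of non-zero vectors, or the set of non-zero covectors.
\end{cor}
\begin{proof}
For the first claim apply Proposition~\ref{eigen} to the complex permutation module. By Lemma~\ref{affine}, in the transitive case we have $X/\IA_n=\LL_n(2)/K$ for some subgroup $K$.

If $K=\LL_n(2)$, then $\overline H$ is transitive on $X$. Its point stabiliser is the kernel of its action, hence a proper submodule, hence zero. So $|X|=2^n$.

Otherwise $K$ is reducible. Subspaces of each dimension between $2$ and $n-2$ number at least $4^{n-2}$, so $K$ lies in the stabiliser $2^{n-1}\rtimes\LL_{n-1}(2)$ of a non-zero vector or covector, with index less than $2^{n-1}-1$. This stabiliser is normally generated by $\LL_{n-1}(2)$, so it has no proper subgroup of such an index.
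\end{proof}

\section{The group $P_n$}\label{sec:P}

Let $\phi$ be a non-zero covector, with stabiliser $\Gamma_\phi$. Let $W_\phi$ be the largest quotient of $\mathrm H_1(\ker\phi;\F_3)$ on which the generator of $F_n/\ker\phi$ acts as $-1$. This is the reduction modulo $3$ of the simplest of the modules in \cite{GL}. The members of $\Omega_n$ contained in $\ker\phi$ correspond to the hyperplanes of $W_\phi$, and each member of $\Omega_n$ occurs for exactly one $\phi$. We obtain homomorphisms
\[
\psi_\phi\colon\Gamma_\phi\to\PGL(W_\phi).
\]

Suppose that $\phi$ is non-zero on exactly one letter $a$. Then $\ker\phi$ is freely generated by $a^2$ and the elements $b$ and $aba^{-1}$, where $b$ runs over the other letters. So these other letters form a basis of $W_\phi$. The group $\SAut(F_a)$ acts on $W_\phi$ in the natural way, $\kappa_b(a)$ acts as the reflection $b\mapsto-b$, and $\rho_b([b',a])$ acts by $b\mapsto b+2b'$.

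In particular $P_n$ embeds in $\PGL_{n-1}(3)\wr\LL_n(2)$, the wreath product being taken over the non-zero covectors. Let $M_n=\prod_\phi\PSL(W_\phi)$. Its centraliser in this wreath product is trivial.

\begin{prop}\label{P}
The image of $\IA_n$ in $P_n$ contains $M_n$, and $|P_n|$ is given by \eqref{order}.
\end{prop}
\begin{proof}
Let $J$ be the image of $\IA_n$. Its projection to $\PGL(W_\phi)$ is non-trivial and normalised by $\PSL(W_\phi)$, so it contains $\PSL(W_\phi)$. Hence $J\cap M_n$, which contains $[J,J]$, projects onto every factor of $M_n$.

A subdirect product of non-abelian simple groups is a product of diagonal subgroups along a partition of the factors. Here the partition is invariant under the $2$-transitive group $\LL_n(2)$, so $J\cap M_n$ is either $M_n$ or a single diagonal subgroup. The image of $\rho_b([b',a])^2$ lies in $J\cap M_n$. It is non-trivial at the covector dual to $a$, and trivial at the covector dual to a fourth letter. Thus $M_n\leqslant J$.

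For even $n$ we have $\PGL_{n-1}(3)=\LL_{n-1}(3)$, and we are done. For odd $n$, the group $P_n/M_n\leqslant(\Z/2\Z)\wr\LL_n(2)$ acts faithfully on $2(2^n-1)$ points. By Corollary~\ref{sets} it is a quotient of $\Gamma_2$. The element $\kappa_b(a)$ survives in it, since a reflection does not lie in $\PSL(W_\phi)$ when $\dim W_\phi$ is even. As $\overline H$ is irreducible, Lemma~\ref{affine} gives $|P_n/M_n|=2^n|\LL_n(2)|$.
\end{proof}

\section{Nilpotent root groups}\label{sec:nilp}

\begin{prop}\label{nilp}
Let $Q$ be a finite quotient of $\Gamma$ in which the root groups have nilpotent images of class at most $n/2$. Then the image $J$ of $\IA_n$ in $Q$ is nilpotent.
\end{prop}
\begin{proof}
After dividing $Q$ by the hypercentre of $J$, we may assume that $Z(J)=1$, and we must show that $J=1$. Let $c$ be the exact class of the images of the root groups. If $c\leqslant1$ then $J$ is abelian by Lemma~\ref{affine}, and we are done.

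Suppose that $c\geqslant2$. All computations below take place in $Q$. The map $(u_1,\dots,u_c)\mapsto\rho_x([u_1,\dots,u_c])$ is multi-additive and non-trivial. By Lemma~\ref{polar}, $\rho_x(w)\neq1$ when $w$ is a commutator of $c$ distinct letters. We will reach a contradiction by showing that this element of $J$ commutes with all Magnus generators. We begin with three observations about $w\in\gamma_cF_x$.
\begin{enumerate}
\item[(a)] The elements $\rho_x(w)$ and $\lambda_x(w)$ commute with both root groups of $x$, and with every element of $\IA_n$ fixing $x$ and preserving $F_x$.
\item[(b)] If $w$ does not involve the letter $z\neq x$, then $\rho_x(w)$ commutes with $\rho_z(u)$ and $\lambda_z(u)$ for all $u\in\gamma_2F_z$. Indeed, $\rho_x(w)$ fixes $u$ modulo $\gamma_{c+1}F_z$.
\item[(c)] If $w$ is a commutator of $c$ letters, and $x,z$ are two further letters, then $\kappa_x(w)=\kappa_z(w)=1$ by Lemma~\ref{kappa}. Hence $\lambda_x(w)=\rho_x(w)^{-1}$. Also $\rho_x(w)$ commutes with $\kappa_z(x)$, which it conjugates to $\kappa_z(xw)$.
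\end{enumerate}
By (a), only the generators $\rho_y([x,v])$ and $\kappa_y(x)$ need attention.

Fix a commutator of $c$ distinct letters and a position in it. Let $Y$ be the set of letters in the other $c-1$ positions, and let $w_y$ be the commutator with the letter $y\notin Y$ placed in the chosen position. For $x\notin Y\cup\{y\}$ put $g_y=\rho_x(w_y)$.

\smallskip
\noindent\emph{Step 1: a symbol.} Let $U$ be a set of at most six letters containing $x$; it may meet $Y$. Let $u\in\gamma_2F(U)$. We claim that
\[
s(u)=[g_y,\rho_y(u)]
\]
does not depend on the letter $y\notin Y\cup U$. Let $z$ be another such letter, and put $h_y=\rho_y(u)$, $h_z=\rho_z(u)$ and $f=\rho_y(z)$. By \eqref{conj},
\[
f^{-1}h_zf=h_yh_z=h_zh_y,\qquad fg_yf^{-1}=g_zg_y,\qquad fg_zf^{-1}=g_z.
\]
By (b), $[g_y,h_z]=[g_z,h_y]=1$. Therefore
\[
[g_y,h_y]=[g_y,f^{-1}h_zf]=f^{-1}[g_zg_y,h_z]f=f^{-1}[g_z,h_z]f=[g_z,h_zh_y]=[g_z,h_z],
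\]
as claimed.

Computing $s(u)$ with $z$, and using (b), we see that it commutes with $g_y$, with $\rho_y(\gamma_2F(U))$, and with $\kappa_y(b)$ for every $b\in F(U\smallsetminus\{x\})$. Now compute it with $y$. The identity $[g,hh']=[g,h]\cdot h[g,h']h^{-1}$ shows that $s$ is a homomorphism on $\gamma_2F(U)$, and its image is abelian. As $\kappa_y(b)$ centralises $g_y$ by (a), we also get
\[
s(bub^{-1})=s(u)\qquad\text{for }b\in F(U\smallsetminus\{x\}).
\]
Finally, (a) gives $s(u)=1$ when $u$ does not involve $x$. Since $[x,vv']=[x,v]\cdot v[x,v']v^{-1}$, the map
\[
\sigma_x(v)=s([x,v])
\]
is a homomorphism from $F(U\smallsetminus\{x\})$ to an abelian group.

\smallskip
\noindent\emph{Step 2: the symbol is trivial.} Let $v$ be a letter, and let $x,t,y$ be distinct letters outside $Y\cup\{v\}$. Put $h=\rho_y([x,v])$. The element $\lambda_x(t)^{-1}$ commutes with $g_y$ and conjugates $h$ to $\rho_y([tx,v])$. Since $[tx,v]=t[x,v]t^{-1}[t,v]$, Step 1 shows that it centralises $\sigma_x(v)$.

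The element $\rho_t(x)$ commutes with $h$, and conjugates $g_y$ to
\[
g_y\,\rho_t(xw_y^{-1}x^{-1})=g_y\,\rho_t(w_y)^{-1}.
\]
The last factor commutes with $h$ by (a). So $\rho_t(x)$ centralises $\sigma_x(v)$, and in the same way so does $\lambda_t(x)$. Hence so does $\omega_{tx}$, which conjugates $\sigma_t(v)$ to $\sigma_x(v)$. Thus $\sigma_x(v)$ is independent of $x$.

Given a Magnus generator $\mu$, we may now compute $\sigma_x(v)$ using letters $x,y$ not involved in $\mu$. Then $\mu$ centralises $g_y$ by (a), and so
\[
\mu\sigma_x(v)\mu^{-1}=\sigma_x(\mu(v))=\sigma_x(v).
\]
Therefore $\sigma_x(v)\in Z(J)=1$.

We have shown that $g_y$ commutes with $\rho_y([x,v])$ for every letter $v\neq x,y$. If $e$ is a letter not used so far, then $\epsilon_y\epsilon_e$ inverts $g_y$, and by (c) so does $\epsilon_x\epsilon_e$. Hence $g_y$ commutes with all of $\rho_y([x^{\pm1},v])$ and $\lambda_y([x^{\pm1},v])$.

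\smallskip
\noindent\emph{Step 3: the generator $\kappa_y(x)$.} Take a letter $z\notin Y\cup\{x,y\}$. Let $\Delta$ be generated by the four transvections in the letters $y,z$. It normalises $\langle g_y,g_z\rangle$, and hence the centraliser $C$ of this group. With $\kappa=\kappa_z(x)$ we have
\[
[\rho_y(z),\kappa]=\rho_y([z,x^{-1}]),\qquad[\rho_z(y),\kappa]=\rho_z([y,x]),
\]
and the same formulae hold for $\lambda$. These four elements lie in $C$, by Step 2 and (b). Since $[\alpha\beta,\kappa]=\alpha[\beta,\kappa]\alpha^{-1}[\alpha,\kappa]$, we get $[\alpha,\kappa]\in C$ for all $\alpha\in\Delta$. For $\alpha=\omega_{zy}$ this reads $\kappa_y(x)\kappa_z(x)^{-1}\in C$. By (c), $\kappa_y(x)$ commutes with $g_y$.

\smallskip
The chosen position was arbitrary. So if $w$ is a commutator of $c$ distinct letters, then $\rho_x(w)$ commutes with $\rho_y([x,v])$ and $\kappa_y(x)$ whenever $y$ occurs in $w$. When $y$ does not occur in $w$, the same holds by (b) and (c). This is the required contradiction.
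\end{proof}

\section{Groups of Lie type and simple quotients}\label{sec:lie}

\subsection{Projective representations of $\SAut(F_n)$}
In this subsection we fix a homomorphism $\Gamma\to\PGL(V)$ with finite image, where $V$ is a vector space over $\Fbar$ of dimension at most $1.44^n$. The space $W=\End(V)$ is a faithful linear representation of $\PGL(V)$, and $\dim W\leqslant2.2^n$.

For $g\in\Gamma$, taking commutators of lifts to $\GL(V)$ defines a homomorphism from the centraliser of $g$ to the scalars. Hence:
\begin{equation}\label{lifts}
\text{if $h$ lies in the derived subgroup of $C_\Gamma(g)$, then lifts of $g$ and $h$ commute.}
\end{equation}

\begin{lem}\label{unipotent}
Transvections are unipotent on $W$.
\end{lem}
\begin{proof}
Suppose not. We use Proposition~\ref{eigen} with $T=\{a\}$, $w=a$ and $k=n-2$. Each $g_i$ is a commutator of $\rho_{x_i}(x_0)^{-1}$ and $\rho_{x_0}(a)$, which commute with the other $g_j$. So lifts of the $g_i$ commute. The stabiliser of an index in $\Alt(k)$ is perfect, so by \eqref{lifts} we may choose lifts which are permuted by $\Alt(k)$. The ratios of their eigenvalues are $\pm1$. After a common rescaling, their weights on $V$ lie in $\{\pm1\}^k$.

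By Proposition~\ref{eigen}, two of these weights differ in exactly $\lfloor k/2\rfloor$ places. One of the two then has between $k/5$ and $4k/5$ negative entries. Its $\Alt(k)$-orbit has at least $\binom k{\lceil k/5\rceil}>1.6^n$ elements, a contradiction.
\end{proof}

Now let $k=\lfloor(n-2)/2\rfloor$, and choose distinct letters $x,z,y_1,y_1',\dots,y_k,y_k'$. Define $\theta_i\in\SAut(F(\{y_i,y_i'\}))$ by
\[
\theta_i(y_i)=y_i',\qquad
\theta_i(y_i')=\begin{cases}(y_iy_i')^{-1}&\text{if }p=2,\\ y_i^{-1}&\text{if $p$ is odd.}\end{cases}
\]
Its order is $3$ or $4$ respectively, and so is prime to $p$. It is conjugated to its inverse by the automorphism $\iota_i$ which inverts $y_i$, and which sends $y_i'$ to $y_iy_i'$ if $p=2$ and fixes $y_i'$ otherwise. We call an eigenvalue \emph{active} if it is not $\pm1$.

\begin{lem}\label{active}
Every weight of $\theta_1,\dots,\theta_k$ on $W$ has fewer than $k/2$ active coordinates.
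\end{lem}
\begin{proof}
Rescale a lift of $\theta_1$ so that $\iota_1\epsilon_z$ conjugates it to its inverse. Transport it to lifts $\tilde\theta_i$ using the group $\Alt(k)$ permuting the pairs. By \eqref{lifts} these lifts are well defined and commute, and $\iota_i\epsilon_z$ centralises $\tilde\theta_j$ for $j\neq i$. So the set of their weights on $V$ is invariant under $\Alt(k)$ and under inverting any one coordinate. It suffices to show that the number $s$ of active coordinates of such a weight is less than $k/4$.

The orbit of the weight has at least $\binom ks2^s$ elements. For $k/4\leqslant s\leqslant n/3$, Stirling's formula bounds this below by
\[
\big(4\cdot3^{-3/4}\cdot2^{1/4}\big)^{k-o(k)}>1.444^n,
\]
which is too large.

Suppose then that $s\geqslant l=\lfloor n/3\rfloor$. Enlarge $l$ of the pairs with active coordinate to disjoint triples of letters. This gives $l$ commuting copies of $\SAut(F_3)$, whose groups of lifts commute by \eqref{lifts}. Our weight, restricted to these $l$ coordinates, occurs in a composition factor $V_1\otimes\dots\otimes V_l$ of $V$ for the product of these groups. We claim that $\dim V_i\geqslant3$ for all $i$. As $3^{1/3}>1.442$, this will finish the proof.

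Suppose that $\dim V_i=1$, and let $z_i$ be the third letter of the triple. By \eqref{lifts}, $\epsilon_z\epsilon_{z_i}$ centralises $\tilde\theta_i$, so $\iota_i\epsilon_{z_i}$ inverts it. Hence $\tilde\theta_i$ acts on $V_i$ as $\pm1$, which is not active.

Suppose that $\dim V_i=2$. By Lemma~\ref{unipotent}, the transvections of $\SAut(F_3)$ give unipotent elements of $\PGL(V_i)$, which are non-trivial by irreducibility. Each fixes a unique line, and commuting ones fix the same line. Now $\rho_a(b)$ commutes with $\lambda_a(b)$, $\lambda_a(c)$ and $\rho_c(b)$, so the commuting graph of the transvections is connected. Thus they fix a common line, contradicting irreducibility.
\end{proof}

\begin{prop}\label{proj}
The images of the root groups in $\PGL(V)$ are nilpotent of class less than $n/2$. Consequently the image of $\IA_n$ is nilpotent.
\end{prop}
\begin{proof}
Let the group algebra $\Fbar[F_x]$ act on $W$ through $\rho_x$, and let $\mathfrak a$ be the annihilator. This is a two-sided ideal, invariant under $\SAut(F_x)$. We will show that it contains the $k$-th power of the augmentation ideal. This gives the first claim, and the second then follows from Proposition~\ref{nilp}.

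Let $R_i$ be the group algebra of $F(\{y_i,y_i'\})$. Call $m_i\in R_i$ active if it is an eigenvector of $\theta_i$ with active eigenvalue. We first prove, by downward induction on $j$, that
\begin{equation}\label{mixed}
m_1\cdots m_j\,(y_{j+1}-1)\cdots(y_k-1)\in\mathfrak a\qquad\text{for all active }m_1,\dots,m_j.
\end{equation}
By Lemma~\ref{active}, no weight on $\End(W)$ has $k$ active coordinates. This is the case $j=k$.

Assume \eqref{mixed} for some $j\geqslant1$. Put $\alpha=m_1\cdots m_{j-1}$ and $\beta=(y_{j+1}-1)\cdots(y_k-1)$, and let
\[
\mathfrak b=\{m\in R_j\mid\alpha m\beta\in\mathfrak a\}.
\]
Applying the automorphism which conjugates $y_{j+1},\dots,y_k$ by an element $u\in F(\{y_j,y_j'\})$, we see that $m\in\mathfrak b$ implies $mu\in\mathfrak b$. Also, $\mathfrak b$ is invariant under the inner automorphisms of $F(\{y_j,y_j'\})$. So it is a two-sided ideal, and it contains all active elements.

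If $p=2$, then $\mathfrak b$ contains $\theta_j(m)-m$ for all $m$. Thus $y_j\equiv y_j'\equiv(y_jy_j')^{-1}$ modulo $\mathfrak b$, and $y_j^3\equiv1$. If $p$ is odd, then $\mathfrak b$ contains $\theta_j^2(m)-m$ for all $m$, and $y_j^2\equiv1$. By Lemma~\ref{unipotent}, $y_j$ has $p$-power order modulo $\mathfrak b$. So $y_j-1\in\mathfrak b$ in both cases, which completes the induction.

By the case $j=0$ and symmetry, $(t_1-1)\cdots(t_k-1)\in\mathfrak a$ for any distinct letters $t_1,\dots,t_k$ of $F_x$. It remains to allow repetitions. We show, again by downward induction on $j$, that $(b_1-1)\cdots(b_k-1)\in\mathfrak a$ for every sequence of letters of $F_x$ in which each of $b_1,\dots,b_j$ occurs only once.

Assume this for $j$, and consider a sequence satisfying the condition for $j-1$. Write the product as $\alpha(b_j-1)\beta$. Since $2k\leqslant n-1$, there are distinct letters $t_1,\dots,t_k$ of $F_x$ absent from the sequence. By the inductive hypothesis $\alpha(t_i-1)\beta\in\mathfrak a$. Let $t$ be any non-empty subproduct of $t_1\cdots t_k$. Applying automorphisms which move only one of the letters $t_i$, we find that $\alpha(t-1)\beta$ and $\alpha(b_jt-1)\beta$ lie in $\mathfrak a$. Hence $\alpha(b_j-1)t\beta\in\mathfrak a$. Expanding
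\[
\alpha(b_j-1)(t_1-1)\cdots(t_k-1)\beta\in\mathfrak a
\]
now gives $\alpha(b_j-1)\beta\in\mathfrak a$.

The products $(b_1-1)\cdots(b_k-1)$, over all sequences of letters, generate the $k$-th power of the augmentation ideal, and so we are done.
\end{proof}

\subsection{Simple quotients}

\begin{thm}\label{simple}
Let $n$ be sufficiently large. Every epimorphism from $\SAut(F_n)$ onto a simple group of order at most $2^{2.07^n}$ is a natural map $\SAut(F_n)\to\LL_n(p)$ followed by an isomorphism.
\end{thm}
\begin{proof}
The simple group is non-abelian, as $\Gamma$ is perfect. In case (A) of Section~\ref{cfsg}, the image of $\IA_n$ is abelian by Corollary~\ref{sets} and Lemma~\ref{affine}. In case (L) it is nilpotent by Proposition~\ref{proj}, since $\sqrt{2.07}<1.44$. Being normal, it is trivial. So the map factors through $\SL_n(\Z)$, and Mennicke's theorem applies.
\end{proof}

\section{Minimal normal subgroups and the conclusion}

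Call a quotient $Q$ of $\Gamma$ \emph{critical} if $|Q|\leqslant2|P_n|$, the image $J$ of $\IA_n$ in $Q$ is not nilpotent, and the image of $\IA_n$ in every proper quotient of $Q$ is nilpotent. We fix a critical quotient $Q$, and aim to show that it is $P_n$. Note that $\log|Q|=O(n^22^n)$.

The group $Q$ has a unique minimal normal subgroup $M$, since otherwise it would embed in a product of two proper quotients. We have $M\leqslant J$, and $J/M$ is nilpotent.

\subsection{The abelian case}

\begin{lem}\label{abelian}
The group $M$ is not abelian.
\end{lem}
\begin{proof}
Suppose that $M$ is an elementary abelian $p$-group, and let $V=M\otimes\Fbar$. Then $\dim V\leqslant2.2^n$. The group $J$ acts non-trivially on $M$, as it is not nilpotent. Since $M$ is an irreducible $Q$-module, $J$ has no non-zero fixed vector, and the Sylow $p$-subgroup of $J/M$ acts trivially. So $J$ acts as a $p'$-group.

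By Corollary~\ref{pgroup}, $\rho_x([y,z])$ acts as a $p$-element, and hence trivially. By Lemma~\ref{affine}, $V$ is then a direct sum of non-trivial characters $\chi$ of $\IA_n$. Each satisfies $\chi(\kappa_x(y))=\chi_0(y)$ for a non-trivial character $\chi_0$ of $H$, which depends equivariantly on $\chi$.

We claim that $\mathrm H^1(\IA_n;\chi)=0$. After conjugating by an element of $\Gamma$, we may assume that $\chi_0(y)\neq1$ for every letter $y$. A cocycle $f$ satisfies
\[
(1-\chi(h))f(g)=(1-\chi(g))f(h)
\]
whenever $g$ and $h$ commute. So if $f$ vanishes on $\kappa_x(y)$, then it vanishes on the centraliser of $\kappa_x(y)$. Subtracting a coboundary, we make $f$ vanish on one element $\kappa_x(y)$. Magnus generators involving disjoint sets of letters commute. Hence $f$ vanishes on all the $\kappa_x(y)$, and then on all Magnus generators. This proves the claim, and therefore $\mathrm H^1(\IA_n;M)=0$.

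On the other hand, the normal Hall $p'$-subgroup of $J/M$ has no non-zero fixed vector in $M$, so $\mathrm H^2(J/M;M)=0$. Thus $J$ splits over $M$. Projection to $M$ is then a cocycle on $J$ which is non-zero on $M$. Its pullback to $\IA_n$ is not a coboundary, a contradiction.
\end{proof}

\subsection{Products of simple groups}
We now have $M=\prod_{\xi\in X}S_\xi$, where the $S_\xi$ are copies of a non-abelian simple group $S$, permuted transitively by $\Gamma$. Moreover $C_Q(M)=1$, so $Q\leqslant\Aut(S)\wr\Sym(X)$.

If $|X|=1$, then $Q=S$, because $Q$ is perfect and $\Out(S)$ is solvable. This contradicts Theorem~\ref{simple}. Since $|X|\leqslant\log_2|Q|$, Corollary~\ref{sets} applies to $X$, and $|X|\geqslant2^n-1$. By \eqref{order},
\begin{equation}\label{size}
|S|^{|X|}\leqslant2^{n^2+n+1}|\LL_{n-1}(3)|^{2^n-1},
\end{equation}
and hence
\[
|S|<2|\LL_{n-1}(3)|\qquad\text{and}\qquad|\Aut(S)|\leqslant2^{2n^2}.
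\]

In case (A) of Section~\ref{cfsg}, the group $Q$ would act faithfully on $O(\log|Q|)$ points, and $J$ would be abelian by Corollary~\ref{sets}. So we are in case (L), for some prime $p$. Then $S$ has a faithful linear representation over $\Fbar$ of dimension $O(n^2)$. Inducing it to $\Aut(S)$ and passing to the wreath product, we obtain a faithful representation of $Q$ of dimension $O(n^4|X|)\leqslant2.2^n$.

Let $T$ be a set of $r=\lfloor n/4\rfloor$ letters. Let $A$, $\Phi$ and $x=x_0,x_1,\dots,x_k$ be as in Section~\ref{sec:eigen}. By Lemma~\ref{affine}, the groups $\rho_{x_i}(\Phi)$ act trivially on $X$. For $\xi\in X$ put
\[
N_\xi=\{w\in\Phi\mid\rho_x(w)\text{ centralises }S_\xi\}.
\]
Then $\Phi/N_\xi$ embeds in $\Aut(S)$, and it is a $p$-group by Corollary~\ref{pgroup}.

Let $\bar\xi$ be the image of $\xi$ in $X/\IA_n$. We regard it as a vector or a covector, taking the zero vector when $X/\IA_n$ is a point. Call a free splitting $A=B*\langle a\rangle$ \emph{admissible} for $\xi$ if $\SAut(B)$, extended by the identity on $a$ and on the $x_i$, fixes $\bar\xi$. For a covector this means that $\bar\xi$ vanishes on $B$. For a vector it means that the component of $\bar\xi$ in $A/\Phi$ is $0$ or $a$. So admissible splittings exist.

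\begin{lem}\label{invariant}
The subgroup $N_\xi$ is normal in $A$, and it is $\SAut(B)$-invariant for every admissible splitting.
\end{lem}
\begin{proof}
Let $D$ be generated by the Magnus generators $\kappa_{x_i}(b)$ with $i\geqslant1$ and $b\neq x$. It centralises $\rho_x(A)$, so $N_{d\xi}=N_\xi$ for $d\in D$. Also $N_{\alpha\xi}=\alpha(N_\xi)$ for $\alpha\in\SAut(A)$. Thus $\alpha$ preserves $N_\xi$ whenever $\alpha\xi\in D\xi$.

By Lemma~\ref{affine}, $\IA_n$ acts on $X$ through $\overline H$, and $D$ acts as the hyperplane spanned by the letters other than $x$. Inner automorphisms of $A$ are products of elements $\kappa_y(b)^{\pm1}$ with $y,b\in T$, so they act on $X$ as elements of $D$. This proves normality. The $\IA_n$-orbit of $\xi$ is a union of at most two $D$-orbits. They are permuted by $\SAut(B)$, which is perfect and so preserves each of them.
\end{proof}

\begin{lem}\label{nonnilp}
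For some $\xi\in X$ the group $A/N_\xi$ is not nilpotent.
\end{lem}
\begin{proof}
We show that if $A/N_\xi$ is nilpotent, then its class is at most $15$. Let
\[
Z=\{w\in\Phi\mid[w,v]\in N_\xi\text{ for all }v\in A\}.
\]
Suppose that $g=\prod_{i=1}^k\rho_{x_i}(w_i)$ centralises $S_\xi$, where $w_i\in\Phi$. For $v\in A$, the element $\rho_x([x_i,v])$ acts trivially on $X$. So
\[
[g,\rho_x([x_i,v])]=\rho_x\big([x_iw_i,v][x_i,v]^{-1}\big)=\rho_x\big(x_i[w_i,v]x_i^{-1}\big)
\]
centralises $S_\xi$ too. Conjugate this by $\kappa_x(x_i)^{-1}\kappa_{x_j}(x_i)$, with $j\neq0,i$, which also acts trivially on $X$. We obtain $[w_i,v]\in N_\xi$. Thus the kernel of the action of $\Phi^k$ on $S_\xi$ lies in $Z^k$, and
\[
|\Phi/Z|\leqslant|\Aut(S)|^{1/k}\leqslant2^{3n}.
\]

Choose an admissible splitting $A=B*\langle a\rangle$, and a basis of $B$. By Lemma~\ref{invariant}, $\SAut(B)$ acts on $G=A/Z$. Let $2\leqslant j\leqslant15$, and suppose that the action on $\gamma_jG/\gamma_{j+1}G$ is trivial. In a $j$-fold commutator, put $a$ in some of the positions and let the other $i\geqslant1$ entries vary over $B$. This gives an $\SL_{r-1}(\Z)$-invariant multi-additive map $f$ to $\gamma_jG/\gamma_{j+1}G$. For distinct basis elements $b',b_1,\dots,b_i$ we have
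\[
f(b',b_2,\dots,b_i)=f(b_1+b',b_2,\dots,b_i)-f(b_1,b_2,\dots,b_i)=0.
\]
So $f=0$ by Lemma~\ref{polar}. The values of these maps generate $\gamma_jG/\gamma_{j+1}G$, which is therefore trivial.

By Corollary~\ref{sets} in rank $r-1$, each non-trivial factor $\gamma_jG/\gamma_{j+1}G$ with $2\leqslant j\leqslant15$ thus has at least $2^{r-1}-1$ elements. Since $\gamma_2G\leqslant\Phi/Z$ and $14(r-2)>3n$, one of these factors is trivial. Hence $G$ has class at most $14$, and $A/N_\xi$ has class at most $15$.

Suppose that all the groups $A/N_\xi$ are nilpotent. As $C_Q(M)=1$, the group $\rho_x(\bigcap_\xi N_\xi)$ is trivial in $Q$. So the image of $\rho_x(A)$ has class at most $15$. Any $16$ letters of $F_x$ can be moved into $T$, so the same is true of the whole root group. Now $J$ is nilpotent by Proposition~\ref{nilp}, a contradiction.
\end{proof}

\begin{lem}\label{factor}
The $\Gamma$-set $X$ is the set of non-zero covectors. If $\phi$ is the covector dual to a letter $a$, then the image of $\SAut(F_a)$ in $\Aut(S_\phi)$ is $S_\phi$, and the resulting epimorphism is the natural map onto $\LL_{n-1}(3)$ followed by an isomorphism.
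\end{lem}
\begin{proof}
Take $\xi$ as in Lemma~\ref{nonnilp}. Then $p$ is odd, $A/N_\xi$ splits over its Sylow $p$-subgroup $\Phi/N_\xi$, and $A/\Phi$ acts non-trivially on the Frattini quotient of $\Phi/N_\xi$. Let $\Sigma$ be the set of non-trivial characters $A\to\{\pm1\}$ occurring in this action. We have $1\leqslant|\Sigma|\leqslant2n^2$.

For an admissible splitting $A=B*\langle a\rangle$, the group $\SAut(B)$ permutes $\Sigma$. It does so trivially, by Corollary~\ref{sets} in rank $r-1$. Hence every member of $\Sigma$ is trivial on $B$. If $\bar\xi$ were a vector, or a covector vanishing on $A$, then replacing a basis element $b$ of $B$ by $ba$ would give a second admissible splitting, and the members of $\Sigma$ would be trivial on $A$. So $\bar\xi$ is a covector which vanishes on $B$ but not on $a$.

A member of $\Sigma$ gives an epimorphism from $A/N_\xi$ onto the dihedral group of order $2p$, taking $B$ into the rotations. As the dihedral group is not cyclic, some basis element $b$ of $B$ has non-trivial image. So $b^2\notin N_\xi$.

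Extend $B$ to a free factor $B^+$ of rank $n-1$ on which $\bar\xi$ vanishes, by adjoining $x_i$ or $x_ia$ for each $i$. Then $F_n=B^+*\langle a\rangle$. The group $\SAut(B^+)$ fixes $\bar\xi$. It therefore fixes $\xi$ by Corollary~\ref{sets}, since the fibre of $X$ over $\bar\xi$ has $O(n^2)$ points. It contains $\rho_x(b^2)$ or $\rho_x(ab^2a^{-1})$, and so its image $G$ in $\Aut(S_\xi)$ is non-trivial. Being perfect, $G$ lies in $S_\xi$.

By Theorem~\ref{simple} in rank $n-1$, a simple quotient of $G$ is a natural quotient $\LL_{n-1}(\ell)$ of $\SAut(B^+)$, in which transvections have order $\ell$. On the other hand, $G$ has a faithful representation of dimension $O(n^2)$ over $\Fbar$. In it transvections are unipotent, by the last part of Proposition~\ref{eigen}. So $\ell=p$, and
\[
|\LL_{n-1}(p)|\leqslant|G|\leqslant|S|<2|\LL_{n-1}(3)|.
\]
As $p$ is odd, this forces $p=3$ and $G=S_\xi\cong\LL_{n-1}(3)$. Now \eqref{size} gives $|X|<2(2^n-1)$, so $X=X/\IA_n$ is the set of non-zero covectors. Finally, an element of $\Gamma$ carries the splitting $B^+*\langle a\rangle$ to any given splitting of the form $F_{a'}*\langle a'\rangle$ with $a'$ a letter.
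\end{proof}

\begin{prop}\label{critical}
The maps $\Gamma\to Q$ and $\Gamma\to P_n$ have the same kernel.
\end{prop}
\begin{proof}
Let $\phi$ be dual to the letter $a$, and let $\psi\colon\Gamma_\phi\to\Aut(S_\phi)$ be the action by conjugation. By Lemma~\ref{factor} we may identify $S_\phi$ with $\PSL(W_\phi)$ so that $\psi=\psi_\phi$ on $\SAut(F_a)$. Both maps are non-trivial on $\IA_n$. We show that these two properties determine their restrictions to $\IA_n$. The argument is written for $\psi$, and applies equally to $\psi_\phi$.

Let $b\neq a$ be a letter. The elements $\rho_a(b)$, $\lambda_a(b)$ and $\kappa_b(a)$ lie in $\Gamma_\phi$. They commute with the copy of $\SAut(F_{n-2})$ on the letters other than $a,b$, whose image is a standard $\SL_{n-2}(3)$. The centraliser of this subgroup in $\Aut(\LL_{n-1}(3))$ lies in $\PGL_{n-1}(3)$, because the natural module of $\SL_{n-2}(3)$ is not self-dual. By Schur's lemma and perfectness of $\SL_{n-2}(3)$, this centraliser is generated by the reflection $b\mapsto-b$.

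The elements $\rho_a(b)$ and $\lambda_a(b)$ also commute with $\rho_{b'}(b)$ for a third letter $b'$, whereas the reflection does not commute with its image. So $\psi$ kills both root groups of $a$. Apart from elements of the product of these root groups, and of the Torelli subgroup of $\SAut(F_a)$, which is also killed, the Magnus generators are $\kappa_b(a)$ and
\[
\rho_b([b',a])^{\pm1}=[\rho_b(b'),\kappa_b(a)]^{\pm1}.
\]
The elements $\kappa_b(a)$ are conjugate under $\SAut(F_a)$, and $\psi$ is non-trivial on $\IA_n$. Hence $\psi(\kappa_b(a))$ is the reflection for every $b$. This determines $\psi$ on $\IA_n$.

Thus $\psi=\psi_\phi$ on $\IA_n$. The kernels of $\IA_n\to Q$ and $\IA_n\to P_n$ are therefore equal, both being the intersection $K$ of the $\Gamma$-conjugates of $\IA_n\cap\ker\psi$. In each of $Q$ and $P_n$ the image of $\IA_n$ has trivial centraliser, since it contains $M$ or $M_n$. So both kernels in the statement coincide with the kernel of the conjugation action of $\Gamma$ on $\IA_n/K$.
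\end{proof}

\subsection{The conclusion}

\begin{thm}\label{main}
Let $n$ be sufficiently large, and let $Q$ be a finite quotient of $\SAut(F_n)$ in which the image of $\IA_n$ is not nilpotent. Then $|Q|\geqslant|P_n|$. If $|Q|\leqslant2|P_n|$, then the map $\SAut(F_n)\to P_n$ factors through $Q$. In particular, if $|Q|=|P_n|$ then the quotient map is the action on $\Omega_n$ followed by an isomorphism.
\end{thm}
\begin{proof}
We may assume that $|Q|\leqslant2|P_n|$. A smallest quotient of $Q$ in which the image of $\IA_n$ is not nilpotent is critical, and Proposition~\ref{critical} identifies it with $P_n$.
\end{proof}

The bound is attained, by Proposition~\ref{P}.

\begin{cor}\label{others}
Let $n$ be sufficiently large, and let $G$ be one of $\Aut(F_n)$, $\SAut(F_n)$, $\Out(F_n)$ and $\SOut(F_n)$. The permutation group $\widehat P$ induced by $G$ on $\Omega_n$ is the unique smallest quotient of $G$ in which the image of $\IA_n$ is not nilpotent.
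\end{cor}
\begin{proof}
Inner automorphisms act trivially on $\Omega_n$, so only $G=\Aut(F_n)$ needs an argument. Let $G/K$ be such a quotient with $|G/K|\leqslant|\widehat P|\leqslant2|P_n|$. By Theorem~\ref{main}, $K\cap\Gamma$ acts trivially on $\Omega_n$. Hence the image of $K$ in $\widehat P\leqslant\PGL_{n-1}(3)\wr\LL_n(2)$ centralises $M_n$, and so it is trivial. Thus $G/K$ maps onto $\widehat P$, and this map is an isomorphism.
\end{proof}

\end{document}
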